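# A cut-and-paste proof of the Bryan–Oberdieck formulas for CHL threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryan and Oberdieck computed the leading coefficient, in each of two variables, of the Donaldson–Thomas partition function of an elliptic CHL threefold $(S\times E)/\mathbb Z_N$. They deduce one formula from the Igusa cusp form theorem and the other from a degeneration formula for reduced virtual classes. We give a proof that uses neither. Both counts are local over the elliptic curve. For the first we can therefore replace the elliptic curve by $\mathbb P^1$ and count boxes. For the second we can replace the threefold by a product.

## 1. The theorem

Let $S\to\mathbb P^1$ be an elliptic K3 surface with fibre class $F$, zero section $\sigma_0$, and a section $\sigma_1$ of order $N$. Translation by $\sigma_1$ is a symplectic automorphism $g$. Put $G=\langle g\rangle$. The torsion sections $\sigma_i=g^i\sigma_0$, $0\le i<N$, are disjoint $(-2)$-curves. Let $g$ act on an elliptic curve $E$ by a translation of order $N$, and put
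$$X=(S\times E)/G.$$

A subscheme $Z\subset X$ of dimension at most one has *class* $(\gamma,d)$ if its preimage in $S\times E$ has class $N\gamma+d[E]$. Let $\mathrm{Hilb}^n(X,(\gamma,d))$ parametrize such subschemes with $\chi(\mathcal O_Z)=n$. We write $\nu$ for the Behrend function of a Hilbert scheme. The quotient stack by translations has Behrend function $-\nu$, and one defines
$$\mathsf{DT}^X_{n,(\gamma,d)}=-\int_{[\mathrm{Hilb}^n(X,(\gamma,d))/E]}\nu\,de .$$
Put $\beta_h=\frac1N(\sigma_0+\dots+\sigma_{N-1}+hF)$, so that $\beta_h^2/2=(h-1)/N$, and
$$\mathsf Z^X=\sum_{h,d\ge0}\sum_{n\in\mathbb Z}\mathsf{DT}^X_{n,(\beta_h,d)}\,q^{d-1}t^{\beta_h^2/2}(-p)^n .$$

Write $(a;q)_j=\prod_{i=0}^{j-1}(1-aq^i)$ and $\phi(q)=(q;q)_\infty$. Define
$$\Theta(q,p)^2=-\frac{(p;q)_\infty^2\,(q/p;q)_\infty^2}{p\,\phi(q)^4},\qquad \frac{q}{\Delta_N(q)}=\sum_{d\ge0}e\big(\mathrm{Hilb}^d(S)^G\big)\,q^d .$$
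All series in $q$ and $t$ have Laurent series in $p$ as coefficients.

**Theorem** (Bryan–Oberdieck [BO, Theorem 0.1]). *For every such $X$,*
$$\text{(a)}\quad[\mathsf Z^X]_{t^{-1/N}}=\frac1{\Theta(q^N,p)^2\,\Delta_N(q)},\qquad\text{(b)}\quad[\mathsf Z^X]_{q^{-1}}=\frac1{\Theta(t,p)^2\,\Delta_N(t^{1/N})}.$$
*In particular, these coefficients agree with those of $-1/\widetilde\Phi_N$, where $\widetilde\Phi_N$ is the Borcherds lift of the twisted-twined elliptic genera.*

### The previous proof

The only proof I know is the one in [BO].

For (a), it isolates the contribution of a neighbourhood of $\sigma_0\times E$. Bryan [Br] had computed this contribution directly, but assuming a conjecture on the Behrend function [BK, Conjecture 21]. To get an unconditional result, [BO] extracts it from the Igusa cusp form theorem [OP, OS]. The proof of that theorem uses holomorphic anomaly equations, the Gromov–Witten/pairs correspondence and derived equivalences.

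For (b), [BO] constructs a reduced virtual class for stable pairs on $X$ and compares the resulting invariants with $\mathsf{DT}^X$. It then degenerates $X$ and passes to rubber invariants of $S\times\mathbb P^1$. The Kawai–Yoshioka formula leaves a lattice sum, which is evaluated using a table of singular fibres and a theta function identity.

### What is new

1. At subschemes fixed by a suitable $\mathbb C^*$, the Behrend function is a product of factors attached to points of $E$ (Lemma 2). Each factor can be computed on a toric threefold. This makes Bryan's computation of the local contribution unconditional. Our proof of (a) uses no deformation invariance, degeneration, wall-crossing or Gromov–Witten theory.
2. The passage from $X$ to a product in (b) is an application of Fubini's theorem (Lemma 3). No virtual class, stable pair theory or degeneration of $X$ is needed.

The splitting in §4 and the use of the Kawai–Yoshioka formula with a lattice sum in §5 follow [Br, BO]. We prove these steps in full and take only definitions from [BO]. We do not treat the separate, conditional result of [BO] on the coefficient of $t^0$.

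## 2. Tools

### Euler calculus

Integration with respect to the Euler characteristic satisfies Fubini's theorem for constructible maps. If a torus or an elliptic curve acts and preserves the integrand, only the fixed points contribute. If $f(0)=1$, then
$$\sum_n x^n\int_{\sum n_ib_i\,\in\,\mathrm{Sym}^nB}\ \prod_i f(n_i)\,de=\Big(\sum_n f(n)x^n\Big)^{e(B)}.\tag{1}$$

The Behrend function is étale local, is multiplicative on products, and equals $(-1)^{\dim}$ at smooth points [Be]. By Artin approximation it depends only on the completed local ring. Thus $\nu(Z)$ depends only on an analytic neighbourhood of $Z$, and $\nu(Z_1\sqcup Z_2)=\nu(Z_1)\nu(Z_2)$.

Our Hilbert schemes parametrize compact subschemes of dimension at most one. By GAGA, the analytic identifications below are algebraic on finite-order thickenings of the compact supports. They therefore also identify the parameter spaces over which we integrate.

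### Quoted results

**(L) Localization** [LQ, Theorem C]. Let $T=\mathbb C^*$ act on a scheme $H$ with an equivariant symmetric obstruction theory. For $x\in H^T$,
$$\nu_H(x)=(-1)^{\epsilon(x)}\nu_{H^T}(x),$$
where $\epsilon(x)$ is the dimension of the part of $T_xH$ of nonzero weight.

**(S) Toric signs** [BF, Theorem 3.4], [MNOP, Theorem 2]. At a torus-fixed point $Z$ of the Hilbert scheme of the toric threefold $\mathrm{Tot}(K_{\mathbb P^1\times\mathbb P^1})$,
$$\nu(Z)=(-1)^{\chi(\mathcal O_Z)}.$$
The general formula has a further sign $(-1)^{ka}$ for each invariant curve of multiplicity $k$ and normal bundle $\mathcal O(a)\oplus\mathcal O(-2-a)$. Here $a=0$.

**(V) Box counting** [ORV]; see also [BKY]. For a monomial ideal $I\subset\mathbb C[x,y,z]$, let $\mathsf V(I)=\sum_Jp^{\dim I/J}$, summed over monomial ideals $J\subset I$ of finite codimension. For a partition $\lambda$, let $I_\lambda=(x^{\lambda_i}y^{i-1}:i\ge1)$. Then
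$$\frac{\mathsf V(I_\lambda\cap(y,z))}{\mathsf V(I_\lambda)}=p^{\lambda_1}R_\lambda,\qquad R_\lambda:=\sum_{i\ge1}p^{\,i-1-\lambda_i}.$$

**(K) The Kawai–Yoshioka formula** [KY]. Let $\beta\in\mathrm{NS}(S)$ be primitive and positive on some ample class, and let $E'$ be an elliptic curve. Then
$$\sum_n\mathsf{DT}^{S\times E'}_{n,(\beta,0)}(-p)^n=\kappa(\beta^2/2),\qquad\text{where}\quad\sum_k\kappa(k)t^k=\frac1{\Theta(t,p)^2\,t\,\phi(t)^{24}}.$$
This is the usual threefold form of the formula. By [Ob, Corollary 1 and Theorem 3(i)], we may use stable pairs and deform $S$ until every curve of class $\beta$ is integral. If $\beta^2<-2$, there are then no such curves. Otherwise the space of pairs modulo $E'$ is the smooth variety of dimension $\beta^2+n+1$ whose Euler characteristic is computed in [KY]; see [MPT]. We use (K) only for (b), as does [BO].

### The series $\Delta_N$

Let $r_m$ be the Euler characteristic of the space of $G$-orbits of size $m$ in $S$. The stabilizer of a point acts diagonally in suitable local coordinates. By torus localization, the invariant subschemes supported on one orbit of size $m$ are therefore counted by partitions, with series $\phi(q^m)^{-1}$. Now (1) gives
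$$\Delta_N(q)=q\prod_{m\mid N}\phi(q^m)^{r_m}.\tag{2}$$

By Nikulin's results, $N\le8$, and symplectic automorphisms of order $2,\dots,8$ have $8,6,4,4,2,3,2$ fixed points respectively [Hu, §15.1]. Since $e(S^{g^k})=\sum_{m\mid k}mr_m$, the symbols $\prod m^{r_m}$ for $N=1,\dots,8$ are
$$1^{24},\quad1^82^8,\quad1^63^6,\quad1^42^24^4,\quad1^45^4,\quad1^22^23^26^2,\quad1^37^3,\quad1^22^14^18^2 .$$
In particular,
$$\sum_m mr_m=24,\qquad r_m=r_{N/m}.\tag{3}$$

## 3. The local contribution

Let $\sigma=\mathbb P^1$ and $U=T^*\sigma$. Let $H_{d,n}\subset\mathrm{Hilb}(U\times E)$ consist of the subschemes $Z$ supported on $\sigma\times E$, with $\chi(\mathcal O_Z)=n$, whose cycle is $\sigma\times\{0\}$ plus $d$ curves of the form $\{s\}\times E$, counted with multiplicity.

**Proposition 1.**
$$L(q,p):=\sum_{d,n}q^d(-p)^n\int_{H_{d,n}}\nu\,de=-\frac1{\Theta(q,p)^2\,\phi(q)^2}.$$

### Fixed subschemes

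For $C=E$ or $\mathbb P^1$, let $Y_C=\mathrm{Tot}(K_{\sigma\times C})$. This is a bundle over $C$ with fibre $U$, trivialized by any local coordinate on $C$. We have $Y_E=U\times E$, while $Y_{\mathbb P^1}$ is toric.

Let $T=\mathbb C^*$ act on $Y_C$ by rotating $\sigma$. This action preserves the canonical $3$-form. The Hilbert scheme of $Y_C$ therefore has an equivariant symmetric obstruction theory, constructed on the projective completion $\overline Y_C$ as in [BF, §1].

On $U$, the group $T$ has two fixed points, each with weights $(1,-1)$. The weight spaces of $\mathbb C[[x,y]]$ are $x^k\mathbb C[[xy]]$ and $y^k\mathbb C[[xy]]$, so invariant ideals are monomial. The invariant finite subschemes $Z_{\lambda\mu}\subset U$ are thus indexed by pairs of partitions. We label them as in (V), with $\sigma$ as the $x$-axis. Since $\mathrm{Hilb}^d(U)$ is smooth, so is its fixed scheme. Hence
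$$\mathrm{Hilb}^d(U)^T\ \text{ is finite and reduced.}\tag{4}$$

The transition functions of $Y_C\to C$ scale the fibres of $U\to\sigma$, so they preserve $Z_{\lambda\mu}$. Thus $Z_{\lambda\mu}$ sweeps out a subscheme $W_C\subset Y_C$, finite and flat over $C$.

A *defect* of type $(\lambda,\mu)$ is a $T$-invariant ideal sheaf $\xi\subset I_{Z_{\lambda\mu}\times\mathbb C}$ on $U\times\mathbb C$ such that
$$Q_\xi=I_{Z_{\lambda\mu}\times\mathbb C}/\xi$$
is supported on $\sigma\times\{0\}$. Its *degree* is the multiplicity of $Q_\xi$ along this curve. Put $n(\xi)=\chi(Q_\xi)$.

Let $Z\in\mathrm{Hilb}(Y_C)^T$. Outside finitely many points $c_1,\dots,c_k\in C$, it is finite and flat over $C$. By (4) it agrees there with $W_C$ for a unique $(\lambda,\mu)$, and taking closures gives $Z\supset W_C$. After choosing local coordinates, $Z$ is therefore obtained from $W_C$ by inserting defects $\xi_i$ at the points $c_i$. These defects can be chosen independently, and
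$$\chi(\mathcal O_Z)=\chi(\mathcal O_{W_C})+\sum_in(\xi_i).$$

For a defect $\xi$, let $Z_\xi\subset Y_{\mathbb P^1}$ be $W_{\mathbb P^1}$ with the single defect $\xi$ inserted at $0$. Define
$$w(\xi)=\nu(W_{\mathbb P^1})\,\nu(Z_\xi).$$

**Lemma 2.** *If $Z\in\mathrm{Hilb}(Y_E)^T$ has defects $\xi_1,\dots,\xi_k$, then $\nu(Z)=\prod_iw(\xi_i)$.*

*Proof.* Write $\nu^T$ for the Behrend function of the fixed scheme. By (L), $\nu=(-1)^\epsilon\nu^T$. We factor each of the two terms.

*The fixed scheme.* Let $C^\circ\subset C$ be any analytic open set. Consider a $T$-invariant embedded deformation of $W_C|_{C^\circ}$ over a local Artin algebra $A$. It is finite over $C^\circ\times\operatorname{Spec}A$, and flat by the fibrewise criterion. Locally it is classified by a map to $\mathrm{Hilb}^d(U)^T$. By (4), it equals the constant deformation.

Choose disjoint discs around the points $c_i$. Invariant deformations of $Z$ are constant away from the $c_i$. Conversely, arbitrary invariant deformations over the discs are constant over the punctured discs. They therefore glue uniquely to a deformation of $Z$, which is algebraic by GAGA.

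So the invariant deformation functor of $Z$ is a product with one factor for each disc. By the same argument on $Y_{\mathbb P^1}$, the $i$-th factor is the invariant deformation functor of $Z_{\xi_i}$. Hence
$$\nu^T(Z)=\prod_i\nu^T(Z_{\xi_i}),\qquad\nu^T(W_{\mathbb P^1})=1.\tag{5}$$

*The sign.* For equivariant sheaves on $\overline Y_C$, let $\chi_+(\,\cdot\,,\,\cdot\,)$ be the alternating sum of the dimensions of the positive-weight parts of the Ext groups.

The tangent space at $Z$ is the traceless group $\mathrm{Ext}^1(I_Z,I_Z)_0$. Its equivariant dual is $\mathrm{Ext}^2(I_Z,I_Z)_0$, so negative weights in the former correspond to positive weights in the latter. The other traceless groups vanish, and $T$ acts trivially on $H^*(\mathcal O_{\overline Y_C})$. Therefore
$$\epsilon(Z)\equiv\chi_+(I_Z,I_Z)\pmod2 .$$

In equivariant K-theory, $[I_Z]=[I_{W_C}]-\sum_i[Q_i]$, where the sheaves $Q_i=Q_{\xi_i}$ have disjoint supports. Thus, modulo $2$,
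$$\epsilon(Z)-\epsilon(W_C)\equiv\sum_i\Big(\chi_+(Q_i,Q_i)-\chi_+(I_{W_C},Q_i)-\chi_+(Q_i,I_{W_C})\Big).$$
The $i$-th summand is computed in a neighbourhood of the support of $Q_i$. It depends only on $\xi_i$, and not on $C$. Also $\epsilon(W_E)=2(|\lambda|+|\mu|)$ is even, because the tangent space at $W_E=Z_{\lambda\mu}\times E$ is that of $\mathrm{Hilb}(U)$ at $Z_{\lambda\mu}$. Hence
$$\epsilon(Z)\equiv\sum_i\big(\epsilon(Z_{\xi_i})-\epsilon(W_{\mathbb P^1})\big)\pmod2 .$$
Together with (5) and (L), this proves the lemma. ∎

### Proof of Proposition 1

Only $T$-fixed points contribute to $L$. Fix a type $(\lambda,\mu)$, and for $j=0,1$ put
$$A_j=\int_{\text{defects of degree }j}w(\xi)\,(-p)^{n(\xi)}\,de .$$
A fixed point of $H_{d,n}$ has one defect of degree $1$ at $0$, and defects of degree $0$ along $E\setminus\{0\}$. We have $\chi(\mathcal O_{W_E})=0$ and $e(E\setminus\{0\})=-1$. By Lemma 2 and (1), the type $(\lambda,\mu)$ contributes
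$$q^{|\lambda|+|\mu|}A_1/A_0 .$$

The map $\xi\mapsto Z_\xi$ identifies the defects of given type, degree and $n(\xi)$ with a constructible subset of $\mathrm{Hilb}(Y_{\mathbb P^1})$. This subset and the function $w$ are invariant under the three-dimensional torus. So only monomial defects contribute to $A_j$. For these, (S) gives $w(\xi)=(-1)^{n(\xi)}$. Thus $A_j$ counts monomial defects with weight $p^{n(\xi)}$.

In degree $0$ we add boxes at the two fixed points, so $A_0=\mathsf V(I_\lambda)\mathsf V(I_\mu)$. In degree $1$ we first add the curve $\sigma\times\{0\}$, which gives $Q=\mathcal O_\sigma(-\lambda_1-\mu_1)$, and then add boxes. Hence
$$A_1=p^{1-\lambda_1-\mu_1}\,\mathsf V(I_\lambda\cap(y,z))\,\mathsf V(I_\mu\cap(y,z)).$$
By (V), $A_1/A_0=pR_\lambda R_\mu$, and so $L=p\big(\sum_\lambda q^{|\lambda|}R_\lambda\big)^2$.

The remaining sum is the one-point function of Bloch and Okounkov [BlO], and is easy to evaluate. The differences $c_m=\lambda_m-\lambda_{m+1}\ge0$ are independent, with $|\lambda|=\sum mc_m$ and $\lambda_{j+1}=\sum_{m>j}c_m$. Therefore
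$$\sum_\lambda q^{|\lambda|}R_\lambda=\sum_{j\ge0}\frac{p^j}{(q;q)_j\,(q^{j+1}/p;q)_\infty}=\frac1{(q/p;q)_\infty}\sum_{j\ge0}\frac{(q/p;q)_j}{(q;q)_j}p^j=\frac{\phi(q)}{(q/p;q)_\infty(p;q)_\infty},$$
where the last step is the $q$-binomial theorem. Squaring and multiplying by $p$ proves the proposition. ∎

## 4. Proof of (a)

Let $Z\subset X$ have class $(\beta_0,d)$. The cycle of its preimage pushes forward to an effective divisor on $S$ of class $\sum\sigma_i$. This divisor meets each $\sigma_i$ negatively, so it equals $\sum\sigma_i$. A rational curve maps to a point of $E$. The preimage cycle is therefore the $G$-orbit of one curve $\sigma_0\times\{c\}$, plus curves $\{s\}\times E$. Thus $E$ acts freely on the Hilbert scheme, and the condition $c=0$ selects one point in each orbit.

Let $D\subset X$ be the image of $\sigma_0\times E$. Then $Z=Z_1\sqcup Z_2$, with $Z_1$ supported on $D$ and $Z_2$ disjoint from $D$. The generating series factors accordingly.

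*The factor from $Z_1$.* A $(-2)$-curve has an analytic neighbourhood isomorphic to a neighbourhood of the zero section in $U$ [Gr]. Since the $\sigma_i$ are disjoint, $X$ near $D$ is isomorphic to $U\times E$ near $\sigma\times E$. Each curve $\{s\}\times E\subset D$ has $N$ preimages. This factor is therefore $L(q^N,p)$.

*The factor from $Z_2$.* The group $E$ acts on the space of possible $Z_2$, so only its fixed points contribute. They are the subschemes $(K\times E)/G$, where $K$ is a finite $G$-invariant subscheme of $S^\circ=S\setminus\bigcup\sigma_i$. They have $\chi(\mathcal O)=0$.

The tangent space to $\mathrm{Hilb}(X)$ at such a point is $\mathrm{Hom}(I_K,\mathcal O_K)^G$. This is also the tangent space to the smooth symplectic variety $\mathrm{Hilb}^d(S^\circ)^G$ that parametrizes these subschemes. So $\mathrm{Hilb}(X)$ is smooth of even dimension there, and $\nu=1$.

Passing from $S$ to $S^\circ$ lowers $r_N$ by $2$ and leaves the other $r_m$ unchanged. By the argument for (2), this factor is $q\,\phi(q^N)^2/\Delta_N(q)$.

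Including the sign in the definition of $\mathsf{DT}$, Proposition 1 gives
$$[\mathsf Z^X]_{t^{-1/N}}=-L(q^N,p)\,\frac{\phi(q^N)^2}{\Delta_N(q)}=\frac1{\Theta(q^N,p)^2\Delta_N(q)}.\qquad∎$$

## 5. Proof of (b)

Put $E'=E/G$, and let $P=\frac1N\sum_ig^i$ be the orthogonal projection of $H^2(S,\mathbb Q)$ onto its invariant part.

**Lemma 3.** *For $\gamma\ne0$,*
$$\mathsf{DT}^X_{n,(\gamma,0)}=\frac1N\sum_{P\beta=\gamma}\mathsf{DT}^{S\times E'}_{n,(\beta,0)}.$$

*Proof.* Let $H=\mathrm{Hilb}^n(X,(\gamma,0))$ and $H'=\coprod_{P\beta=\gamma}\mathrm{Hilb}^n(S\times E',(\beta,0))$. The union is finite, because the degree of $\beta$ against an invariant ample class is fixed. Sending a subscheme to its image in $E'$ gives constructible, translation-equivariant maps from $H$ and $H'$ to the space $\mathcal C$ of nonempty finite subsets of $E'$.

Given $\Sigma\in\mathcal C$, lift its points to $E$. This identifies $X$ with $S\times E'$ over small discs around $\Sigma$. A subscheme of class $(\beta,0)$ in the product becomes one of class $(P\beta,0)$ in $X$. So the fibres of $H$ and $H'$ over $\Sigma$ are identified, together with the restrictions of $\nu$. Their weighted Euler characteristics define the same function $f$ on $\mathcal C$. By Fubini,
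$$\int_{[H/E]}\nu\,de=\int_{[\mathcal C/E]}f\,de=\frac1N\int_{[\mathcal C/E']}f\,de=\frac1N\int_{[H'/E']}\nu\,de .$$
The middle equality holds because the stabilizers in $E$ are finite and $N$ times as large as those in $E'$. ∎

Suppose $\beta\in H^2(S,\mathbb Z)$ satisfies $P\beta=\beta_h$ with $h\ge0$. Pairing with the holomorphic $2$-form, with $F$, and with an invariant ample class shows that $\beta$ is algebraic, primitive, and of positive degree. Lemma 3 and (K) give
$$[\mathsf Z^X]_{q^{-1}}=\frac1N\sum_{h\ge0}\ \sum_{P\beta=\beta_h}\kappa(\beta^2/2)\,t^{\beta_h^2/2}.\tag{6}$$
The right side depends only on the lattice $H^2(S,\mathbb Z)$ with $g$, $F$ and $\sigma_0$. We may therefore evaluate it after a deformation.

**Lemma 4.** *After a small deformation of $(S,g,F,\sigma_0)$, the following hold.*

1. *The only sections are $\sigma_0,\dots,\sigma_{N-1}$.*
2. *The components of each reducible fibre can be labelled $C_i$, $i\in\mathbb Z/m$, where $m\mid N$, so that $C_0$ meets $\sigma_0$ and*
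$$PC_i=F/m,\qquad\Big(\sum a_iC_i\Big)^2=-\sum(a_{i-1}-a_i)^2 .$$
3. *For each $m\ge2$, exactly $r_m$ fibres have $m$ components.*

*Proof.* By local Torelli, we can move the period to a very general nearby period that is $g$-invariant and orthogonal to $\beta_0$ and $F$. The automorphism $g$ deforms along with $S$, and afterwards
$$\mathrm{NS}(S)^G_{\mathbb Q}=\mathbb Q\beta_0\oplus\mathbb QF.\tag{7}$$
The classes $\sigma_i$ stay algebraic because $P\sigma_i=\beta_0$. The curves $\sigma_i$ and the pencil $|F|$ deform because $H^1(\mathcal O(\sigma_i))=H^1(\mathcal O(F))=0$. The finite group $G$ still acts trivially on the base of the pencil. Being symplectic, it still acts on the smooth fibres by translations.

(1) Let $s$ be a section. Translation by $s$ commutes with $g$, fixes $F$ and sends $\sigma_0$ to $s$. So $(Ps)^2=\beta_0^2$ and $Ps\cdot F=1$, which by (7) forces $Ps=\beta_0$. Then $s\cdot\beta_0=\beta_0^2<0$, so $s$ is one of the $\sigma_i$.

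(2) For a fibre component $C$, (7) and $C\cdot F=0$ give $PC\in\mathbb QF$. By Zariski's lemma, $G$ permutes the components of that fibre transitively. One component meets $\sigma_0$, so all have multiplicity one. The reduced reducible fibres in Kodaira's list are $I_m$, $III$ and $IV$, and all have the stated intersection form.

(3) Let $\Lambda\subset\mathrm{NS}(S)$ be spanned by the fibre components. Then $\mathrm{NS}(S)/\Lambda$ is the Picard group of the generic fibre. By (1), its degree map is an isomorphism over $\mathbb Q$. Since $g$ is symplectic, it also acts trivially on $H^2/\mathrm{NS}$.

Up to trivial summands, the representation $H^*(S,\mathbb Q)$ therefore has one summand $\mathbb Q[\mathbb Z/m]$ for each fibre with $m\ge2$ components. By the Lefschetz formula, $g^k$ has trace $\sum_{m\mid k}mr_m$, so this representation is $\bigoplus_m\mathbb Q[\mathbb Z/m]^{r_m}$. The characters of the $\mathbb Q[\mathbb Z/m]$ are linearly independent, which proves (3). ∎

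We now evaluate (6), allowing all $h\in\mathbb Z$. The answer will have no terms with $h<0$.

By Lemma 4(1) and restriction to the generic fibre, each algebraic class with $\beta\cdot F=1$ is uniquely of the form $\sigma_i+\alpha$ with $\alpha\in\Lambda$. By Lemma 4(2), each such class projects to some $\beta_h$. The group $G$ permutes the $N$ cosets $\sigma_i+\Lambda$, so we may take $\beta=\sigma_0+\alpha$ and drop the factor $1/N$. We have
$$\tfrac12(P\beta)^2-\tfrac12\beta^2=1-\tfrac1N+(\beta_0-\sigma_0)\cdot\alpha-\tfrac12\alpha^2 .$$
Adding $F$ to $\alpha$ raises both $\beta^2/2$ and $(P\beta)^2/2$ by one. Summing over multiples of $F$ first turns (6) into
$$\frac{t^{-1/N}}{\Theta(t,p)^2\phi(t)^{24}}\sum_{\alpha\in\Lambda/\mathbb ZF}t^{(\beta_0-\sigma_0)\cdot\alpha-\alpha^2/2}.\tag{8}$$

The sum in (8) is a product over the reducible fibres. For a fibre with $m$ components, write $\alpha=\sum a_kC_k$, and put $b_k=a_k-a_{k+1}$ for $0\le k<m$. This identifies classes modulo $F$ with integer vectors $b$ of sum zero. Moreover,
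$$(\beta_0-\sigma_0)\cdot\alpha=\frac1m\sum_k(a_k-a_0)=\frac1m\sum_kkb_k,\qquad-\frac{\alpha^2}2=\sum_k\frac{b_k(b_k-1)}2 .$$
With $x=t^{1/m}$, the factor of this fibre is thus the constant term in $z$ of $\prod_{k=0}^{m-1}J(zx^k,t)$, where
$$J(z,t)=\sum_{b\in\mathbb Z}z^bt^{b(b-1)/2}=\phi(t)\,(-z;t)_\infty\,(-t/z;t)_\infty$$
is Jacobi's triple product. The product form gives
$$\prod_{k=0}^{m-1}J(zx^k,t)=\frac{\phi(t)^m}{\phi(x)}\,J(z,x),$$
so the constant term is $\phi(t)^m/\phi(t^{1/m})$. (This is the classical identity for $m$-cores; see [GKS].)

This factor equals $1$ when $m=1$. By Lemma 4(3) and equations (2) and (3), the expression (8) equals
$$\frac{t^{-1/N}}{\Theta(t,p)^2\phi(t)^{24}}\prod_{m\mid N}\left(\frac{\phi(t)^m}{\phi(t^{1/m})}\right)^{r_m}=\frac1{\Theta(t,p)^2\,\Delta_N(t^{1/N})}.$$
Its lowest power of $t$ is $t^{-1/N}$, so no terms with $h<0$ occur. This proves (b). ∎

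## 6. Comparison with the Borcherds product

It remains to check the last sentence of the theorem. Let $F^{(k,s)}$, with $k,s\in\mathbb Z/N$, be the twisted-twined genera listed in [BO, Appendix A]. By definition,
$$\widetilde\Phi_N=q\,t^{1/N}p\prod(1-q^\ell t^{k/N}p^j)^{c(k,\ell,j)}.$$
The product runs over $k,\ell\ge0$ and $j\in\mathbb Z$, with $j<0$ if $k=\ell=0$. The exponent $c(k,\ell,j)$ is the coefficient of $q^{k\ell/N}p^j$ in $\sum_se^{-2\pi is\ell/N}F^{(k,s)}$.

Only factors with $k\ell=0$ affect the two leading coefficients, so only the constant terms of the genera matter. Reading these from the list gives
$$N\,[F^{(k,s)}]_{q^0}=\sum_{m\mid k,\ m\mid s}mr_m+2\delta_{N\mid k}\,(p-2+p^{-1}),$$
where $\delta_{N\mid k}$ is $1$ if $N\mid k$ and $0$ otherwise. Summing over $s$ and using $r_m=r_{N/m}$, we get
$$\sum_jc(k,0,j)p^j=\sum_jc(0,k,j)p^j=\sum_{m\mid k}r_m+2\delta_{N\mid k}\,(p-2+p^{-1}).$$
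By (2), it follows that
$$[\widetilde\Phi_N]_{t^{1/N}}=-\Theta(q^N,p)^2\Delta_N(q),\qquad[\widetilde\Phi_N]_{q}=-\Theta(t,p)^2\Delta_N(t^{1/N}).$$
Their negative reciprocals are the series in (a) and (b). This completes the proof of the theorem. ∎
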